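\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{defintro}[thmintro]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\title{Partial actions beyond the decomposition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie, Gardella and Geffen proved that decomposable partial actions are globalizable and amenable, computed their crossed products, and realized their fixed point algebras as corners. For each of these four conclusions, we find the necessary and sufficient condition on the intersection patterns of the domains.

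We also determine, for every discrete group, the partial actions whose fixed point algebra is a canonical corner of the reduced crossed product. On unital algebras, these are all direct sums of decomposable actions if and only if the group does not contain expanders. For full crossed products by countable groups, the exact obstruction is a measured form of property (T). As an application, we remove the decomposability assumption from the characterization of freeness by fullness of the corner.
\end{abstract}

\maketitle

\section{Introduction}

Partial actions were introduced by Exel \cite{Ex94} and McClanahan \cite{McC}, and they allow many $C^*$-algebras to be written as crossed products. This flexibility has a price. A partial action need not be the restriction of a global one \cite{Ab}, and averaging over the group may be impossible even when the group is finite.

Abadie, Gardella and Geffen \cite{AGG} found a class in which these difficulties disappear. For a partial action $\alpha=((A_g)_{g\in G},(\alpha_g)_{g\in G})$ of a discrete group $G$ on $A$ and for $F\subseteq G$, set $A_F=\bigcap_{g\in F}A_g$. Then $\alpha$ has the \emph{$n$-decomposition property} if the ideals $A_\tau$ with $1\in\tau$ and $|\tau|=n$ span a dense subspace, and $A_\tau\cap A_g=0$ for such $\tau$ and $g\notin\tau$. Theorems B--E of \cite{AGG} state that such a \emph{decomposable} action is globalizable and amenable, that its crossed product is a direct sum of matrix algebras over global crossed products, that $A^G$ is a corner of $A\rtimes G$ and the range of a faithful conditional expectation, and that for commutative $A$ this corner is full exactly when the action is free. Here and below, \emph{amenable} means that $A\rtimes G=A\rtimes_rG$. These results are applied to Rokhlin dimension in \cite{AGG2}.

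The four conclusions have different ranges of validity. For instance, let $\Z$ act partially by translation on the intervals $\{-i,\dots,i\}$, and let these converge to a line that has been cut into two half-lines. This system is not globalizable, and yet its fixed point algebra is a corner (Example~\ref{eg:asym}). Our goal is to find the exact range of each conclusion.

\begin{defintro}\label{df:intro}
The \emph{pattern} of an irreducible representation $\pi$ of $A$ is $\tau(\pi)=\{g\in G\colon\pi(A_g)\neq0\}$. We say that $\alpha$ is \emph{of type $\Omega$} if all its patterns belong to $\Omega$.

Let $B$ be the full or the reduced crossed product. An \emph{averaging projection} is a projection $p\in M(B)$ such that
\begin{enumerate}
\item[(i)] $a\delta_gp=ap$ for all $g\in G$ and $a\in A_g$;
\item[(ii)] $ap\neq0$ for all nonzero $a\in A$.
\end{enumerate}
We say that $\alpha$ has the \emph{corner property} in $B$ if there is such a $p$ with $pBp=A^Gp$.
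\end{defintro}

The corner property makes $a\mapsto ap$ an isomorphism of $A^G$ onto $pBp$, and $pap=E(a)p$ then defines a faithful conditional expectation $E\colon A\to A^G$. This is the form of the maps constructed in \cite{AGG}. The $n$-decomposition property says precisely that all patterns have $n$ elements. The next theorem replaces it with optimal hypotheses. A set $\Omega$ of subsets of $G$ containing $1$ is \emph{invariant} if $t^{-1}\tau\in\Omega$ whenever $t\in\tau\in\Omega$, and a \emph{translate} is a set $g\tau$ with $g\in G$ and $\tau\in\Omega$.

\begin{thmintro}\label{thm:B}
Let $G$ be countable and let $\Omega$ be invariant.
\begin{enumerate}
\item All partial actions of type $\Omega$ are globalizable if and only if the union of any two disjoint translates has a finite subset that lies in no translate.
\item They are all amenable if and only if $\Omega$ is measurewise amenable (Definition~\ref{df:amen}).
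\item They all split as direct sums of ideals with a single pattern if and only if each $\tau\in\Omega$ has a finite subset that lies in no other member of $\Omega$. In this case, with $H_\tau=\{h\in G\colon h\tau=\tau\}$ and the sum taken over the orbits in $\Omega$,
\[A\rtimes G\cong\bigoplus_{[\tau]}\mathbb K(\ell^2(H_\tau\backslash\tau))\otimes(A_\tau\rtimes H_\tau),\]
and similarly for reduced crossed products.
\item They all have the corner property (in either crossed product) if and only if the members of $\Omega$ are finite and none of them contains another.
\end{enumerate}
Whenever one of these conditions fails, there is a commutative counterexample.
\end{thmintro}

For example, a partial action is amenable as soon as its patterns are finite. It is globalizable as soon as their cardinalities lie in $[n,2n-1]$ for some $n$, and $2n-1$ cannot be replaced by $2n$.

For the corner property we can also treat individual actions. Let $J_n$ be the largest invariant ideal on which $\alpha$ has the $n$-decomposition property, let $E_n\colon J_n\to J_n^G$ be the expectation from \cite{AGG}, and set $J=\bigoplus_nJ_n$. We call $\alpha$ \emph{asymptotically decomposable} if
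\begin{enumerate}
\item[(a)] $J$ is essential in $A$, and each $J_n$ is a direct summand, with unit $q_n\in M(A)$;
\item[(b)] $\lim_n\|E_n(q_na)\|=0$ for all $a\in A$.
\end{enumerate}
If $A$ is unital or $G$ is finite, this means that $\alpha$ is a finite direct sum of decomposable actions.

\begin{thmintro}\label{thm:C}
Let $\alpha$ be a partial action of a discrete group. If $\alpha$ is asymptotically decomposable, then it has the corner property in both crossed products. In general, $\alpha$ has the corner property in $A\rtimes_rG$ if and only if (a) holds, the maps $E_n$ assemble to a map $A\to A$, and $\alpha$ satisfies the Poincar\'e inequality (P) of Theorem~\ref{thm:crit}.
\end{thmintro}

One would like the converse of the first assertion to hold. This is false in general, and we identify the groups for which it is true. The terms used below are defined in Section~6.

\begin{thmintro}\label{thm:D}
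Let $G$ be a discrete group.
\begin{enumerate}
\item The corner property in $A\rtimes_rG$ is equivalent to asymptotic decomposability, for all partial actions of $G$, if and only if $G$ does not contain expanders. This covers all exact groups.
\item For countable $G$, the same equivalence holds in $A\rtimes G$ if and only if $G$ has no Kazhdan partial action. This covers all groups with the Haagerup property.
\end{enumerate}
For the remaining groups, there are counterexamples with $A$ unital and commutative.
\end{thmintro}

Fullness of the corner needs no assumption on the group.

\begin{thmintro}\label{thm:E}
Let a discrete group $G$ act partially on a locally compact Hausdorff space $X$, and let $B$ be either crossed product of $C_0(X)$. Then $M(B)$ contains a full projection satisfying (i) if and only if the action is free and is a direct sum of decomposable actions.
\end{thmintro}

Several earlier ideas enter the proofs. Part (1) of Theorem~\ref{thm:B} rests on Ferraro's criterion for globalizability \cite{Fe}, and part (2) adapts standard arguments on amenability \cite{ADR,ABF}. The projections associated with expanders go back to Higson, Lafforgue and Skandalis \cite{HLS}. Their relation to asymptotic expansion, and the extraction of expanding subsets, are developed in \cite{LNSZ,KLVZ,LWZ}. The work closest to part (2) of Theorem~\ref{thm:D} is that of Dell'Aiera and Willett \cite{DW} on Kazhdan projections for \'etale groupoids with compact unit space, and that of Alekseev and Drigalla \cite{AlD}, who show that topological property (T) implies the measured one and who modify sequences of graphs so as to obtain geometric property (T). Here the coefficients are arbitrary, and $p$ is not assumed to come from a spectral gap. Proposition~\ref{prop:model} also passes from measured property (T) back to a projection in a full crossed product.

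We do not classify the individual actions with the corner property in the \emph{full} crossed product when $G$ has a Kazhdan partial action. For the global action on $\C$, that property is already property (T) for $G$.

\section{The patterns of a partial action}

In this section we fix notation and describe a family of examples. We refer to \cite{Ex} for background. Representations are nondegenerate and are extended normally to biduals. We use twice that a net of states converging weak$^*$ to a state also converges on multipliers.

\begin{nota}
Let $B$ be $A\rtimes G$ or $A\rtimes_rG$, and let $\Phi\colon B\to A$ be the canonical expectation, extended to multipliers. Let $1_g\in A^{**}$ be the central projection supporting $A_g$. Let $u_g\in B^{**}$ be the weak$^*$ limit of $e_\lambda\delta_g$, for an approximate identity $(e_\lambda)$ of $A_g$. Then $a\delta_g=au_g$ for $a\in A_g$, and
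\[u_g^*=u_{g^{-1}},\qquad u_gu_g^*=1_g,\qquad u_gu_h=1_gu_{gh},\qquad u_g1_h=1_{gh}u_g.\]
The homomorphisms $\theta_g(a)=u_gau_g^*$ of $A^{**}$ extend the maps $\alpha_g$ and satisfy $\theta_g\theta_h(a)=1_g\theta_{gh}(a)$. As in \cite{AGG}, we let $A^G$ consist of those $a\in A$ with $\alpha_{g^{-1}}(ab)=a\alpha_{g^{-1}}(b)$ for all $g\in G$ and $b\in A_g$.
\end{nota}

For finite $F$, the spectrum of $A_F$ is $\{\pi\in\widehat A\colon F\subseteq\tau(\pi)\}$. Hence the two conditions in the $n$-decomposition property say that patterns have at least $n$ and at most $n$ elements, respectively.

Let $\pi\in\widehat A$ have pattern $\tau$. For $t\in\tau$, the representation $\pi_t=\pi\circ\theta_t$ is irreducible and has pattern $t^{-1}\tau$. The regular representation induced from $\pi$ acts on $\ell^2(\tau,\HH_\pi)$ by
\[(\Lambda_\pi(a\delta_g)\xi)(t)=\pi_t(a)\xi(tg)\qquad(a\in A_g),\]
where $\pi_t(a)=0$ if $tg\notin\tau$. Its $(1,1)$ entry is $\pi\circ\Phi$. Thus $\bigoplus\Lambda_\pi$ is faithful on $A\rtimes_rG$ whenever $\bigoplus\pi$ is faithful on $A$.

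Let $\T\subseteq\{0,1\}^G$ be the compact space of sets containing $1$. It carries the partial action by left multiplication, with domains $\T_g=\{\tau\colon g\in\tau\}$. Suppose that $G$ is countable and that $\Pi$ is a representation of $B$. Sending the indicator of $\T_g$ to $\Pi(1_g)$ defines a functional calculus from the bounded Borel functions on $\T$ to the center of $\Pi(A)''$. Omitting $\Pi$, we have
\begin{equation}\label{eq:cov}
u_gf=f(g^{-1}\,\cdot\,)u_g,
\end{equation}
where $f(g^{-1}\,\cdot\,)$ is zero off $\T_g$. A unit vector $\xi$ determines a probability measure $\mu_\xi$ on $\T$, with $\int f\,d\mu_\xi=\langle f\xi,\xi\rangle$.

\begin{eg}\label{eg:model}
Let $\sigma_1,\sigma_2,\ldots\subseteq G$. Let $\rho_1,\dots,\rho_k\subseteq G$ be disjoint, and assume that each of their elements belongs to $\sigma_i$ for all large $i$. Let $X$ be the union of the \emph{blocks} $\{i\}\times\sigma_i$ and $\{\infty\}\times\rho_j$. It is open in $(\N\cup\{\infty\})\times G$. Let $X_g$ consist of those $(i,t)$ that lie in the same block as $(i,tg)$, and set $g^{-1}\cdot(i,t)=(i,tg)$. The sets $X_g$ are open, so this is a partial action. The pattern of $(i,t)$ is $t^{-1}\sigma_i$ if $i<\infty$, and it is $t^{-1}\rho_j$ if $i=\infty$ and $t\in\rho_j$.
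\end{eg}

\section{Enveloping actions and amenability}

In this section we prove the first two parts of Theorem~\ref{thm:B}. Ferraro's criterion \cite[Theorem~4.5]{Fe} states, in our notation, that $\alpha$ is globalizable if and only if
\begin{equation}\label{eq:Fe}
\theta_g(a)b\in A\qquad\text{for all }a,b\in A\text{ and }g\in G.
\end{equation}
In this case the globalization is explicit. Define $\iota\colon A\to\ell^\infty(G,A^{**})$ by $\iota(a)(t)=\theta_t(a)$, and set $\beta_g(\xi)(t)=\xi(tg)$. Then $\beta_g(\iota(a))\iota(b)=\iota(\theta_g(a)b)\in\iota(A_g)$, and $\beta_g\circ\iota=\iota\circ\alpha_g$ on $A_{g^{-1}}$. Hence $\beta$ restricts to the enveloping action on the closure of $\sum_g\beta_g(\iota(A))$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Assume the condition on $\Omega$, let $\alpha$ be of type $\Omega$, and fix $g\in G$.

\textbf{Claim:} \emph{for $\pi,\pi'\in\widehat A$ there are ideals $I,I'$ with $\pi(I)\neq0$, $\pi'(I')\neq0$ and $\theta_g(I)I'\subseteq A$.} If there is $t\in g\tau(\pi)\cap\tau(\pi')$, take $I=A_{g^{-1}t}$ and $I'=A_t$. For $a\in I$ and $b\in I'$ we have
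\[\theta_g(a)b=\alpha_t\big(\alpha_{t^{-1}g}(a)\alpha_{t^{-1}}(b)\big)\in A.\]
Otherwise there are finite sets $F\subseteq\tau(\pi)$ and $F'\subseteq\tau(\pi')$ such that no pattern contains $gF\cup F'$. Then $\prod_{t\in gF\cup F'}1_t=0$, so $\theta_g(A_F)A_{F'}=0$. This proves the claim.

Fix $a\in A_+$, $\ep>0$ and $\pi'\in\widehat A$. The set $\{\pi\colon\|\pi(a)\|\geq\ep\}$ is compact, so it is covered by the spectra of finitely many ideals $I_j$ given by the claim. Then $(a-\ep)_+\in\sum_jI_j$. The ideal $I'=\bigcap_jI_j'$ satisfies $\pi'(I')\neq0$ and $\theta_g((a-\ep)_+)I'\subseteq A$. As $\pi'$ varies, these ideals span a dense subspace of $A$. Letting $\ep\to0$ gives \eqref{eq:Fe}.

Conversely, suppose that the condition fails for the disjoint translates $\rho_1,\rho_2$. Exhaust $\rho_1\cup\rho_2$ by an increasing sequence of finite sets, and choose translates $\sigma_i$ containing them. The action in Example~\ref{eg:model} is then of type $\Omega$. Pick $s\in\rho_1$ and $t\in\rho_2$, and let $b,a\in C_0(X)$ be the indicators of the sets of points with second coordinate $s$ and $t$, respectively. The function $\theta_{s^{-1}t}(a)b$ equals $1$ at $(i,s)$ for large $i$ and vanishes at $(\infty,s)$. Thus \eqref{eq:Fe} fails.
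\end{proof}

\begin{cor}
Let $G$ be any discrete group. If $n\leq|\tau(\pi)|\leq 2n-1$ for all $\pi\in\widehat A$, then $\alpha$ is globalizable. This is false with $2n$ in place of $2n-1$.
\end{cor}
\begin{proof}
The union of two disjoint translates has at least $2n$ elements, and the proof of sufficiency did not use countability. For the second assertion, let $\sigma_i=\{1,\dots,2n\}\subseteq\Z$ and let $\rho_1,\rho_2$ be its two halves.
\end{proof}

We turn to amenability, and assume that $G$ is countable. We write $(g\cdot f)(t)=f(g^{-1}t)$.

\begin{df}\label{df:amen}
A Borel probability measure $\mu$ on $\T$ is \emph{amenable} if there are Borel fields of unit vectors $f^k_\tau\in\ell^2(\tau)$, for $k\in\N$, such that $\|f^k_\tau-g\cdot f^k_{g^{-1}\tau}\|\to0$ for all $g\in G$ and almost all $\tau\in\T_g$. We call $\Omega$ \emph{measurewise amenable} if every probability measure carried by a $\sigma$-compact subset of $\Omega$ is amenable.
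\end{df}

For Borel $\Omega$, this is the usual notion \cite{ADR} for the groupoid $\Omega\rtimes G$. The following lemma requires neither measurability of $\Omega$ nor separability of $A$.

\begin{lma}\label{lma:carrier}
If $\alpha$ is of type $\Omega$, then every measure $\mu_\xi$ is carried by a $\sigma$-compact subset of $\Omega$.
\end{lma}
\begin{proof}
Let $\phi$ be the state of $A$ defined by $\xi$. Choose a separable subalgebra $C\subseteq A$ such that the ideals $C_g=C\cap A_g$ satisfy
\[\|\phi|_{C_g}\|=\|\phi|_{A_g}\|\qquad\text{and}\qquad C\cap\sum_{g\in F}A_g=\sum_{g\in F}C_g\]
for all $g\in G$ and all finite $F\subseteq G$. To obtain $C$, start with a separable subalgebra satisfying the first condition. Adjoin summands for a countable dense subset of each of the intersections, repeat, and take the closure of the union.

For a pure state $\psi$ of $C$, set $\tau(\psi)=\{g\colon\psi|_{C_g}\neq0\}$. This defines a Borel map into $\T$. Let $I$ be the ideal of $A$ generated by the $A_g$ with $g\notin\tau(\psi)$. Then $C\cap I$ is generated by the corresponding $C_g$, so $\psi$ vanishes on it. Extending $\psi$ from $C/(C\cap I)$ to a pure state of $A/I$ gives an irreducible representation with pattern $\tau(\psi)$. Hence $\tau(\psi)\in\Omega$.

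By Choquet's theorem, $\phi|_C=\int\psi\,d\nu(\psi)$ for a probability measure $\nu$ on the pure states. The support projection $1_g'\leq1_g$ of $C_g$ satisfies $1_g'\xi=1_g\xi$. For finite $F$, monotone convergence along an approximate identity of $\bigcap_{g\in F}C_g$ therefore gives
\[\mu_\xi\{\tau\colon F\subseteq\tau\}=\phi\Big(\prod_{g\in F}1_g'\Big)=\nu\{\psi\colon F\subseteq\tau(\psi)\}.\]
So $\mu_\xi$ is the image of $\nu$, and the lemma follows from Lusin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $\Omega$ be measurewise amenable and let $\alpha$ be of type $\Omega$. Let $\Pi$ be a representation of $A\rtimes G$ on $\HH$, and let $\xi$ be a unit vector. By Lemma~\ref{lma:carrier}, there are fields $f^k$ as in Definition~\ref{df:amen} for $\mu_\xi$. Applying the functional calculus to $\tau\mapsto f^k_\tau(t)$, we obtain isometries $V_k\colon\HH\to\ell^2(G,\HH)$ with $(V_k\zeta)(t)=f^k_{\bullet}(t)\zeta$. By \eqref{eq:cov},
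\[V_k^*\big(\Pi(a\delta_g)\otimes\lambda_g\big)V_k=h^k_g\,\Pi(a\delta_g),\qquad\text{where }h^k_g(\tau)=\langle g\cdot f^k_{g^{-1}\tau},f^k_\tau\rangle.\]
Now $h_g^k\to1$ in $L^2(\T_g,\mu_\xi)$, and $\Pi\otimes\lambda$ factors through $A\rtimes_rG$ by Fell absorption \cite[Chapter~18]{Ex}. Thus the vector state of $\xi$ factors through $A\rtimes_rG$, and $\alpha$ is amenable.

Conversely, assume that all commutative systems of type $\Omega$ are amenable, and let $\mu$ be carried by a $\sigma$-compact subset of $\Omega$. After adding multiples of its translates and normalizing, we may assume that $\mu$ is quasi-invariant. Let $A\subseteq L^\infty(\mu)$ be the norm closure of the functions that vanish off some compact subset of $\Omega$. This is an invariant ideal. A character of $A$ takes the value $1$ on the indicator of some compact $K\subseteq\Omega$. Its extension to $L^\infty(\mu)$ is then given on $C(\T)$ by a point of $K$, and this point is its pattern. So the partial action on $A$ is of type $\Omega$, hence amenable.

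Let $r_g>0$ be the square root of the Radon--Nikodym derivative $dg_*\mu/d\mu$ on $\T_g$. The formula
\[(\Lambda(a\delta_g)\eta)_\tau=a(\tau)r_g(\tau)\,g\cdot\eta_{g^{-1}\tau}\]
defines, on $\int^\oplus\ell^2(\tau\times\N)\,d\mu$, an infinite multiple of a faithful representation of $A\rtimes_rG$. The Koopman representation on $L^2(\mu)$ gives the state $a\delta_g\mapsto\int ar_g\,d\mu$. By amenability, it is a weak$^*$ limit of vector states of $\Lambda$, and the convergence also holds on the multipliers $a\delta_g$ with $a\in L^\infty(\T_g,\mu)$.

For a unit vector $\eta$, put $h^\eta_g(\tau)=r_g(\tau)\langle g\cdot\eta_{g^{-1}\tau},\eta_\tau\rangle$. The families $(h_g^\eta)_g$ form a convex subset of $\prod_gL^1(\T_g,\mu)$, and we have shown that $(r_g)_g$ lies in its weak closure. By the Hahn--Banach theorem, there is a sequence $\eta^k$ with $h_g^{\eta^k}\to r_g$ in $L^1$ and almost everywhere, for every $g$. Taking $g=1$ gives $\|\eta^k_\tau\|\to1$, and hence $\|\eta^k_\tau-g\cdot\eta^k_{g^{-1}\tau}\|\to0$ almost everywhere on $\T_g$. The normalizations of the functions $t\mapsto\|\eta^k_\tau(t,\cdot)\|$ show that $\mu$ is amenable.
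\end{proof}

\begin{cor}\label{cor:finite}
A partial action of any discrete group whose patterns are all finite is amenable.
\end{cor}
\begin{proof}
For countable groups, take $f^k_\tau$ constant on $\tau$. In general, a finite sum $x=\sum a_g\delta_g$ is supported in a countable subgroup $H$, and the restriction of $\alpha$ to $H$ has finite patterns. Hence $\|x\|_{A\rtimes G}\leq\|x\|_{A\rtimes H}=\|x\|_{A\rtimes_rH}=\|x\|_{A\rtimes_rG}$.
\end{proof}

\section{Fixed point algebras}

In this section we prove Theorem~\ref{thm:C}. The group $G$ is arbitrary.

The spectrum of $J_n$ is the interior of $\{\pi\colon|\tau(\pi)|=n\}$. By Corollary~\ref{cor:finite}, the ideal of $B$ generated by $J$ is $J\rtimes G=\bigoplus_nJ_n\rtimes G$, for either choice of $B$. For a finite set $\tau$, let $e_\tau$ be the projection of $\ell^2(\tau)$ onto the constants. The expectation $E_n$ and the projection $p_n\in M(J_n\rtimes G)$ constructed in \cite[Theorems~4.4 and~4.8]{AGG} are given, for $\pi\in\widehat{J_n}$ with pattern $\tau$, by
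\[\pi(E_n(a))=\frac1n\sum_{t\in\tau}\pi_t(a)\qquad\text{and}\qquad\Lambda_\pi(p_n)=e_\tau\otimes1.\]
Consequently $p_n$ satisfies (i), and for $a\in J_n$ we have
\begin{equation}\label{eq:pn}
p_nap_n=E_n(a)p_n\qquad\text{and}\qquad\|ap_n\|^2=\|E_n(a^*a)\|.
\end{equation}
When (a) holds, we regard $A$ as a subalgebra of $\prod_nJ_n$ and set $E(a)=(E_n(q_na))_n\in\prod_nJ_n$. This map is faithful and is the identity on $A^G$. If $E(a)\in A$, then $E(a)\in A^G$, since invariance can be tested after multiplying by each $q_n$.

\begin{prop}\label{prop:suff}
An asymptotically decomposable partial action has the corner property in both crossed products, and $A^G=\bigoplus_nJ_n^G$.
\end{prop}
\begin{proof}
Set $p=\sum_np_n\in B^{**}$. For $a\in A_g$ we have $a\delta_gp=ap=\sum_nq_nap_n$. By (b) and \eqref{eq:pn}, this orthogonal sum converges in norm, and it is nonzero if $a\neq0$. Hence $p\in M(B)$ is an averaging projection. Moreover, (b) says that $E(A)\subseteq J$, so $A^G=E(A)=\bigoplus_nJ_n^G$. Since $pa\delta_gp=E(a)p$, we get $pBp=A^Gp$.
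\end{proof}

\begin{eg}\label{eg:asym}
Let $G$ be countably infinite. In Example~\ref{eg:model}, let $(\sigma_i)$ be a strictly increasing sequence of finite sets with union $G$, and let $G=\rho_1\sqcup\rho_2$ with both parts nonempty. Then $J=C_0(X\cap(\N\times G))$ and (a) holds. If $a$ is supported on $k$ values of the second coordinate, then $\|E_n(q_na)\|\leq k\|a\|/n$, so (b) holds. This action therefore has the corner property. It is not globalizable, by the proof of Theorem~\ref{thm:B}(1).
\end{eg}

The next lemma shows that the reduced crossed product has at most one averaging projection.

\begin{lma}\label{lma:rigid}
Let $p\in M(B)$ be a projection satisfying (i). Then $\Phi(p)A\subseteq J$, and $\Lambda_\pi(p)=0$ whenever $\pi(J)=0$. If $B=A\rtimes_rG$ and (ii) holds, then (a) holds and $q_np=p_n$ for all $n$.
\end{lma}
\begin{proof}
Let $\pi\in\widehat A$ have pattern $\tau$, and let $\xi$ be in the range of $\Lambda_\pi(p)$. By (i), we have $\pi(a)\xi(g)=\pi(a)\xi(1)$ for $g\in\tau$ and $a\in A_g$. Hence $\xi$ is constant. So $\Lambda_\pi(p)=0$ if $\tau$ is infinite, and otherwise $\Lambda_\pi(p)=e_\tau\otimes Q_\pi$ for a projection $Q_\pi$.

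Set $d=\Phi(p)\in M(A)$. In these two cases, $\pi(d)$ equals $0$ and $Q_\pi/|\tau|$, respectively. Thus the spectrum of $d$ lies in $\{0\}\cup\{1/n\colon n\in\N\}$, and $d=\sum_nr_n/n$ in norm, with spectral projections $r_n\in M(A)$. If $\pi(r_n)\neq0$, then $|\tau(\pi)|=n$. It follows that $r_nA\subseteq J_n$, which proves the first assertion.

Now let $B$ be reduced and assume (ii). If $b\in A$ and $bd=0$, then $\Phi(bpb^*)=0$, so $bp=0$ and $b=0$. Applying this to the annihilator of $J$ shows that $J$ is essential. Applying it to $b=a(1-r_n)$ with $a\in J_n$ shows that $r_n$ acts as the unit on $J_n$. Hence $J_n=r_nA$ is a direct summand, and $Q_\pi=1$ for $\pi\in\widehat{J_n}$.
\end{proof}

\begin{thm}\label{thm:crit}
There is an averaging projection in $M(A\rtimes_rG)$ if and only if (a) and the following condition hold.
\begin{enumerate}
\item[(P)] For $a\in A$ and $\ep>0$, there are $b\in A$ with $\|E((a-b)^*(a-b))\|\leq\ep$ and finitely many $g_i\in G$ and $a_i\in A_{g_i}$ such that
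\[\sum_{t}\|\pi_t(b)\xi(t)\|^2\leq\ep\sum_t\|\xi(t)\|^2+\sum_{i,t}\|\pi_t(a_i)(\xi(tg_i)-\xi(t))\|^2\]
for all $\pi\in\widehat J$ and all $\xi\colon\tau(\pi)\to\HH_\pi$ with $\sum_t\xi(t)=0$.
\end{enumerate}
In this case, $\alpha$ has the corner property in $A\rtimes_rG$ if and only if $E(A)\subseteq A$.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:rigid}, we may assume (a). Represent $B=A\rtimes_rG$ faithfully by $\bigoplus_{\pi\in\widehat J}\Lambda_\pi$. The only candidate for an averaging projection is $p=\bigoplus_\pi e_{\tau(\pi)}\otimes1$. It satisfies (i), and it satisfies (ii) because $\|ap\|^2=\|E(a^*a)\|$. It is a multiplier if and only if $ap\in B$ for all $a\in A$. With $d_i=a_i\delta_{g_i}-a_i$, the inequality in (P) reads
\[\|b\xi\|^2\leq\ep\|\xi\|^2+\sum_i\|d_i\xi\|^2\qquad\text{whenever }p\xi=0.\]

Suppose that $ap\in B$. Choose $x=\sum_{i=1}^kc_i\delta_{g_i}$ with $\|ap-x\|^2\leq\ep/2$, and set $b=\sum_ic_i$. Then $xp=bp$, so $\|(a-b)p\|^2\leq\ep$. If $p\xi=0$, then
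\[\|b\xi\|^2\leq2\|x\xi\|^2+2\|(x-b)\xi\|^2\leq\ep\|\xi\|^2+2k\sum_i\|(c_i\delta_{g_i}-c_i)\xi\|^2.\]
This is (P) with $a_i=\sqrt{2k}\,c_i$.

Conversely, assume (P). Set $\Delta=\sum_id_i^*d_i$, so that $\Delta p=0$. For $s>0$, the element $y=b(1+s\Delta)^{-1}$ belongs to $B$ and satisfies $yp=bp$. Applying the inequality to $(1+s\Delta)^{-1}\xi$ gives $\|y(1-p)\|^2\leq\ep+1/(4s)$. Thus the distance from $ap$ to $B$ is at most $2\sqrt\ep$, for every $\ep>0$.

Finally, $pa\delta_gp=E(a)p$ for $a\in A_g$. So $E(A)\subseteq A$ implies $pBp=A^Gp$. Conversely, if $pap=bp$ with $b\in A$, then $q_nb=E_n(q_na)$ for all $n$, and hence $E(a)=b\in A$.
\end{proof}

Proposition~\ref{prop:suff} and Theorem~\ref{thm:crit} together prove Theorem~\ref{thm:C}.

\section{Computation of the crossed product}

In this section we finish the proof of Theorem~\ref{thm:B} and deduce Theorem~\ref{thm:E}. Once the algebra has been split, the computation follows that of \cite[Theorem~5.1]{AGG}.

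\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Suppose that $F\subseteq\tau$ is finite and lies in no other member of $\Omega$. Then the spectrum of $A_F$ consists exactly of the representations with pattern $\tau$, and $A_F=A_\tau$. Under the stated condition we therefore have $A=\bigoplus_{\tau\in\Omega}A_\tau$, and the $u_g$ are multipliers of $B$. Let $q_\tau\in M(A)$ be the unit of $A_\tau$.

Fix $\tau$, put $H=H_\tau$, and write $\tau=\bigsqcup_{j\in L}Hx_j$, with one of the $x_j$ equal to $1$. The orbit of $\tau$ consists of the distinct sets $x_j^{-1}\tau$. The partial isometries $v_j=q_\tau u_{x_j}$ satisfy $v_jv_j^*=q_\tau$ and $v_j^*v_j=q_{x_j^{-1}\tau}$. So the summand of $B$ corresponding to this orbit is $\mathbb K(\ell^2(L))\otimes q_\tau Bq_\tau$. Since $q_\tau u_gq_\tau=0$ for $g\notin H$, the corner $q_\tau Bq_\tau$ is a completion of the algebraic crossed product of $A_\tau$ by $H$.

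If $B$ is reduced, then $\Phi$ is faithful and the completion is the reduced one. If $B$ is full, let $(\pi,w)$ be a covariant representation of $(A_\tau,H)$. The formulas
\[a\mapsto\sum_je_{j,j}\otimes\pi(q_\tau\theta_{x_j}(a)),\qquad g\mapsto\sum_{j,k\colon x_jgx_k^{-1}\in H}e_{j,k}\otimes w_{x_jgx_k^{-1}}\]
define matrices with at most one nonzero entry in each row and column. They form a covariant representation of $\alpha$, by the calculation in \cite[Theorem~5.1]{AGG}, and its corner at $q_\tau$ is $\pi\rtimes w$. Hence $q_\tau Bq_\tau=A_\tau\rtimes H$.

If the condition fails at $\tau$, choose $\sigma_i\in\Omega\setminus\{\tau\}$ containing the terms of a finite exhaustion of $\tau$. In Example~\ref{eg:model} with $k=1$ and $\rho_1=\tau$, the set of points with pattern $\tau$ is not open. So $C_0(X)$ does not split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(4)]
If the condition holds, then $A=\bigoplus_\tau A_\tau$ by part (3). Hence $A=J$, and Proposition~\ref{prop:suff} applies.

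If $\tau\in\Omega$ is infinite, let $G$ act partially on the discrete set $\tau$ by right translation. Both crossed products are $\mathbb K(\ell^2(\tau))$, and $J=0$. If $\tau\subsetneq\sigma$ are finite members of $\Omega$, take $\sigma_i=\sigma$, $k=1$ and $\rho_1=\tau$ in Example~\ref{eg:model}. This action is amenable, and $J_{|\sigma|}=C_0(\N\times\sigma)$ is not a direct summand. In both cases there is no averaging projection, by Lemma~\ref{lma:rigid}.
\end{proof}

The proofs of sufficiency in parts (1), (3) and (4) do not use countability. With Corollary~\ref{cor:finite}, they therefore cover decomposable actions of arbitrary discrete groups.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $p$ be a full projection satisfying (i). Then $\Lambda_\pi(p)\neq0$ for every character $\pi$ of $A=C_0(X)$, so $A=J$ by Lemma~\ref{lma:rigid}. The projections $Q_\pi$ in the proof of that lemma are nonzero scalars, and $\alpha$ is amenable, so $p=\sum_np_n$. It remains to apply \cite[Theorem~E]{AGG}, which says that $p_n$ is full if and only if the action on the spectrum of $J_n$ is free. The same theorem gives the converse.
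\end{proof}

\section{Expanders and property (T)}

In this final section we prove Theorem~\ref{thm:D}. Both parts use the same lemma on expansion.

Let $G$ act partially on a probability space $(X,\mu)$, preserving $\mu$, and let $S\subseteq G$ be finite and symmetric. For measurable $Z\subseteq X$, set $\partial Z=\bigcup_{s\in S}s(Z\cap X_{s^{-1}})\setminus Z$. We call $Y\subseteq X$ \emph{$(S,h)$-expanding} if $\mu(Y\cap\partial Z)\geq h\mu(Z)$ for all $Z\subseteq Y$ with $\mu(Z)\leq\mu(Y)/2$. We regard a finite subset of $G$ as such a space, with the uniform measure and the partial action by right translation.

\begin{df}
We say that $G$ \emph{contains expanders} if there are $S$, a constant $h>0$, and $(S,h)$-expanding finite sets $Y_i\subseteq G$ with $|Y_i|\to\infty$.
\end{df}

Exact groups do not contain expanders, since their finitely generated subgroups embed coarsely into Hilbert space \cite{NY}. Groups that do contain expanders are constructed in \cite{Os}.

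Part (1) of the next lemma is the maximal F\o lner set argument (see \cite{KLVZ,LWZ}), and part (2) is Cheeger's inequality.

\begin{lma}\label{lma:exp}
Let $h>0$.
\begin{enumerate}
\item If $\mu(\partial Z)>h\mu(Z)$ whenever $\frac1{10}\leq\mu(Z)\leq\frac35$, then there is an $(S,h)$-expanding set $Y$ with $\mu(Y)>\frac9{10}$.
\item Let $Y$ be non-null and $(S,h)$-expanding. Give it the normalized measure $\nu$ and the restricted partial action, and set $\nabla_sf=f(s^{-1}\,\cdot\,)-f$ on $Y_s$. There is a constant $C$, depending only on $h$, such that
\[\Big\|f-\int f\,d\nu\Big\|_r\leq C\sum_{s\in S}\|\nabla_sf\|_r\qquad\text{for }r=1,2\text{ and }f\in L^r(\nu).\]
\end{enumerate}
\end{lma}
\begin{proof}
(1). The sets $W$ with $\mu(W)\leq\frac35$ and $\mu(\partial W)\leq h\mu(W)$ are closed under increasing unions, by Fatou's lemma. Choose one that is maximal modulo null sets. Then $\mu(W)<\frac1{10}$. Put $Y=X\setminus W$. If $Z\subseteq Y$ and $0<\mu(Z)\leq\mu(Y)/2$, then maximality gives
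\[h\mu(W)+h\mu(Z)<\mu(\partial(W\cup Z))\leq h\mu(W)+\mu(Y\cap\partial Z).\]

(2). Let $f\geq0$ be supported on a set of measure at most $\frac12$. Integrating over its level sets gives $h\|f\|_1\leq\sum_s\|\nabla_sf\|_1$. Applying this to $f^2$ and using the Cauchy--Schwarz inequality gives $h\|f\|_2\leq2\sum_s\|\nabla_sf\|_2$. For real $f$ with median $m$, apply these estimates to $(f-m)_\pm$, and use that $\|f-\int f\,d\nu\|_r\leq2\|f-m\|_r$. For complex $f$, take real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Let $p\in M(A\rtimes_rG)$ be an averaging projection. Then (a) holds by Lemma~\ref{lma:rigid}. Suppose that (b) fails, so that there are $a\in A$ and $\ep>0$ with $\|E_n(q_na)\|>\ep$ for infinitely many $n$. Approximate $pap$ within $\ep/10$ by an element $y$ supported on a finite symmetric set $S\ni1$.

For each such $n$, choose $\pi\in\widehat{J_n}$ with $\|\pi(E_n(q_na))\|>\ep$, and let $\tau$ be its pattern. Then $\Lambda_\pi(pap)=e_\tau\otimes\pi(E_n(q_na))$. For $Z\subseteq\tau$, put $Z'=\tau\setminus ZS$. The $Z\times Z'$ block of $\Lambda_\pi(y)$ vanishes, so
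\[\ep\,\frac{\sqrt{|Z||Z'|}}{n}<\frac{\ep}{10}.\]
If $n/10\leq|Z|\leq3n/5$, it follows that $|Z'|<n/10$ and $|\partial Z|>3n/10\geq|Z|/2$. By Lemma~\ref{lma:exp}, the set $\tau$ contains an $(S,\frac12)$-expanding set with more than $9n/10$ elements. Thus $G$ contains expanders. With Proposition~\ref{prop:suff}, this proves one implication.

Conversely, let $Y_i\subseteq G$ be $(S,h)$-expanding, with strictly increasing cardinalities. Let $G$ act partially on $A=\ell^\infty(\bigsqcup_iY_i)$ by right translation on each $Y_i$. The nonzero ideals $J_n$ are the algebras $C(Y_i)$. Hence (a) holds, $E(A)\subseteq A$, and (b) fails for $a=1$. By part (2) of Lemma~\ref{lma:exp}, condition (P) holds with $b=a$, with $g_i$ ranging over $S$, and with $a_i$ a large multiple of $1_{g_i}$. So this action has the corner property, by Theorem~\ref{thm:crit}.
\end{proof}

From now on $G$ is countable. Consider an ergodic, measure preserving partial action on a standard probability space $(X,\mu)$. A \emph{cocycle} is a measurable family of unitaries $c(g,x)$ on a separable Hilbert space $\KK$, defined for $x\in X_{g^{-1}}$, with $c(gh,x)=c(g,hx)c(h,x)$ almost everywhere that the right-hand side is defined. A measurable field $\eta\colon X\to\KK$ is \emph{invariant} if $c(g,x)\eta(x)=\eta(gx)$ almost everywhere. A sequence of fields of unit vectors is \emph{almost invariant} if the difference of the two sides tends to zero in measure, for each $g$.

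\begin{df}
Such a partial action is \emph{Kazhdan} if almost every pattern $\{g\colon x\in X_g\}$ is infinite, and every cocycle with an almost invariant sequence has a nonzero invariant field.
\end{df}

The second condition is property (T) for the measured groupoid \cite{AD}. By ergodicity, an invariant field has constant norm. An infinite subgroup with property (T) gives a Kazhdan partial action on a point.

The facts in the next lemma are essentially known \cite{AD,Pi}, and we prove them in the form that we need. The cocycle in part (2) is the one underlying the work of Jones and Schmidt \cite{JS}.

\begin{lma}\label{lma:T}
Let $(X,\mu)$ be a Kazhdan partial action.
\begin{enumerate}
\item Its restriction to any non-null set $Y$ is Kazhdan.
\item It has a non-null $(S,h)$-expanding subset, for some $S$ and some $h>0$.
\end{enumerate}
\end{lma}
\begin{proof}
(1). The restriction is ergodic. The function $x\mapsto|\{t\colon x\in X_t,\ t^{-1}x\in Y\}|$ is invariant, and hence constant. Its integral is $\sum_t\mu(Y\cap X_{t^{-1}})=\infty$, so the restricted patterns are infinite.

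Choose a measurable map $t\colon X\to G$ with $t(x)x\in Y$ almost everywhere and $t=1$ on $Y$. A cocycle $c$ over $Y$ extends to $X$ as $c(t(gx)gt(x)^{-1},t(x)x)$, and a field $\eta$ extends as $\eta(t(x)x)$. Almost invariance is preserved, because $X_{g^{-1}}$ splits into countably many pieces on which $t(x)$ and $t(gx)$ are constant. A nonzero invariant field over $X$ restricts to one over $Y$.

(2). Suppose not. By Lemma~\ref{lma:exp}, there are sets $Z_n$ with $\frac1{10}\leq\mu(Z_n)\leq\frac35$ whose boundaries, with respect to an exhausting sequence $S_n\subseteq G$, have measure at most $2^{-n}$. Let $z_n\colon X\to\Z_2$ be their indicators. By the Borel--Cantelli lemma, $(z_n(gx)-z_n(x))_{n\geq k}$ belongs to $D_k=\bigoplus_{n\geq k}\Z_2$ almost everywhere. Translation by these elements is a cocycle on $\bigoplus_k\ell^2(D_k)$, and the constant fields $\delta_0\in\ell^2(D_k)$ form an almost invariant sequence. Hence there is an invariant field $\eta$ of unit vectors in some $\ell^2(D_k)$. For $n\geq k$, the functions
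\[f_n(x)=\sum_{w\in D_k}(-1)^{z_n(x)+w_n}|\eta(x)(w)|^2\]
are invariant, and thus constant. On the other hand, $f_n-(-1)^{z_n}\to0$ in $L^1(\mu)$ by dominated convergence. This contradicts the bounds on $\mu(Z_n)$.
\end{proof}

\begin{rem}
A group with the Haagerup property has no Kazhdan partial action. Indeed, let $w$ be a representation with almost invariant vectors whose coefficients vanish at infinity, and let $\eta$ be an invariant unit field for $c(g,x)=w_g$. On some non-null set $Y$, the field $\eta$ stays within $\frac14$ of a unit vector $v$. If $x,gx\in Y$, then $\|w_gv-v\|<\frac12$. Only finitely many $g$ satisfy this, contrary to part (1) of Lemma~\ref{lma:T}.
\end{rem}

We now construct the counterexample for full crossed products. The difficulty is that their representations need not be normal on $L^\infty$. We handle this with a quantitative form of the uniqueness of invariant means, in the spirit of \cite{Sc}.

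\begin{prop}\label{prop:model}
Let $(Y,\nu)$ be a Kazhdan partial action which is $(S,h)$-expanding, and set $A=L^\infty(Y,\nu)$. Then there is a nonzero projection $p\in A\rtimes G$ with $u_gp=1_gp$ and $pap=\nu(a)p$ for all $g\in G$ and $a\in A$. In particular, this action has the corner property in $A\rtimes G$.
\end{prop}
\begin{proof}
Here $1_g$ and $u_g$ belong to $B=A\rtimes G$. We call a vector invariant if $u_g\xi=1_g\xi$ for all $g$.

\textbf{Claim:} \emph{for a unit vector $\xi$ in any representation of $B$, the associated state $\phi_\xi$ of $A$ satisfies}
\begin{equation}\label{eq:mean}
\|\phi_\xi-\nu\|\leq2C\sum_{s\in S}\|u_s\xi-1_s\xi\|.
\end{equation}
The $L^1$ inequality in Lemma~\ref{lma:exp} says that $f\mapsto f-\int f\,d\nu$ factors through $(\nabla_s)_{s\in S}$, by an operator of norm at most $C$ defined on the closure of the range. The inequality therefore passes to the bidual $L^1(\nu)^{**}=A^*$. Since
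\[(\nabla_s^{**}\phi_\xi)(a)=\langle au_s\xi,u_s\xi\rangle-\langle a1_s\xi,1_s\xi\rangle,\]
the claim follows.

Enumerate $G=\{g_1,g_2,\dots\}$ and set $\Delta=\sum_j2^{-j}(u_{g_j}-1_{g_j})^*(u_{g_j}-1_{g_j})$. In any representation, its kernel is the space of invariant vectors.

\textbf{Claim:} \emph{$0$ is isolated in the spectrum of $\Delta$.} Otherwise, extending characters of $C^*(1,\Delta)$ to pure states gives irreducible representations $\Pi_k$ and unit eigenvectors $\xi_k$ of $\Delta$, with positive eigenvalues tending to zero. Then $\|u_g\xi_k-1_g\xi_k\|\to0$ for all $g$, and $\|\phi_{\xi_k}-\nu\|\to0$ by \eqref{eq:mean}.

Let $z\in A^{**}$ be the central projection supporting the normal functionals. Isomorphisms of von Neumann algebras are normal, so $\theta_g(z)=1_gz$, and $z$ is central in $B^{**}$. For large $k$ we have $\phi_{\xi_k}(z)>0$, and hence $\Pi_k$ is normal on $A$. Being cyclic, it acts on a separable space. By disintegration and ergodicity, this space is $L^2(Y,\KK_k)$, with $(u_g\zeta)(gx)=c_k(g,x)\zeta(x)$ for a cocycle $c_k$.

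If $\Pi_k$ has an invariant unit vector, then its state is $a\delta_g\mapsto\nu(a)$ by \eqref{eq:mean}. Thus $\Pi_k$ is the Koopman representation on $L^2(\nu)$, in which $\Delta$ has a spectral gap by Lemma~\ref{lma:exp}. So for large $k$, the cocycle $c_k$ has no nonzero invariant field. However, $\|\xi_k(\cdot)\|^2\to1$ in $L^1(\nu)$, so the pointwise normalizations of the $\xi_k$ form an almost invariant sequence for the direct sum of these cocycles. This contradicts property (T), and the claim is proved.

Let $p\in B$ be the spectral projection of $\Delta$ at $0$. It is nonzero in the Koopman representation, it satisfies $u_gp=1_gp$, and \eqref{eq:mean} gives $pap=\nu(a)p$. Therefore $\|ap\|^2=\nu(a^*a)$ and $pBp=\C p=A^Gp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
If $G$ has a Kazhdan partial action, then Lemma~\ref{lma:T} and Proposition~\ref{prop:model} give a partial action on $L^\infty(Y)$ with the corner property. It is not asymptotically decomposable, since the algebra is unital and the cardinalities of the patterns are unbounded.

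Assume now that $G$ has no Kazhdan partial action, and let $p$ be an averaging projection for $B=A\rtimes G$. We will show that $Bp\subseteq J\rtimes G$. If this fails, there is an irreducible representation $\Pi$ on $\HH$ with $\Pi(J)=0$ and $\Pi(p)\neq0$. Let $\xi$ be a unit vector in the range of $\Pi(p)$, let $\omega$ be its state, and put $\mu=\mu_\xi$.

By (i) we have $u_g\xi=1_g\xi$, so $\mu$ is invariant by \eqref{eq:cov}. It is ergodic because $\Pi$ is irreducible. Moreover, $\xi$ is cyclic for $\Pi(A)$. Hence the functional calculus is a normal representation of $L^\infty(\mu)$.

\textbf{Claim:} \emph{the partial action on $(\T,\mu)$ has property (T).} Let $c$ be a cocycle on $\KK$ with an almost invariant sequence $(\eta_k)$. Let $w_g\in L^\infty(\mu)\bar\otimes B(\KK)$ be equal to $c(g,g^{-1}\tau)$ on $\T_g$ and to zero elsewhere. It acts on $\HH\otimes\KK$ and commutes with $\Pi(A)\otimes1$. By \eqref{eq:cov} and the cocycle identity, $\Pi\otimes1$ and $\widetilde u_g=w_g(u_g\otimes1)$ form a covariant pair. Let $\widetilde\Pi$ be the resulting representation of $B$.

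Consider the isometry $V\colon L^2(\mu,\KK)\to\HH\otimes\KK$ given by $V(f\otimes v)=f\xi\otimes v$. It intertwines the actions of $L^\infty(\mu)$. It also satisfies $\widetilde u_gV=Vv_g$, where $(v_g\eta)(\tau)=w_g(\tau)\eta(g^{-1}\tau)$. Taking adjoints gives $V^*\widetilde u_g=v_gV^*$.

Put $\zeta_k=V\eta_k$. Since $\eta_k$ is a field of unit vectors, we have $\langle\widetilde\Pi(a)\zeta_k,\zeta_k\rangle=\omega(a)$ for $a\in A$. Also $\|\widetilde u_g\zeta_k-1_g\zeta_k\|\to0$. Hence the vector states of the $\zeta_k$ converge weak$^*$ to $\omega$, and
\[\langle V^*\widetilde\Pi(p)\zeta_k,\eta_k\rangle=\langle\widetilde\Pi(p)\zeta_k,\zeta_k\rangle\to\omega(p)=1.\]
By (i), the field $V^*\widetilde\Pi(p)\zeta_k$ is invariant, and it is nonzero for large $k$. This proves the claim.

By our assumption on $G$ and by ergodicity, there is $n\in\N$ with $|\tau|=n$ almost everywhere. Thus $\sum_g\Pi(1_g)=n$. For a finite sum $x=\sum_ga_g\delta_g$, the Cauchy--Schwarz inequality gives
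\[\omega(x^*x)=\Big\|\sum_g1_ga_g\xi\Big\|^2\leq n\sum_g\|a_g\xi\|^2=n\,\omega(\Phi(x^*x)).\]
This extends to all $x\in B$. Take $x=pe_\lambda$, where $(e_\lambda)$ is an approximate identity of $A$. The left-hand side tends to $1$. The right-hand side is zero, since $e_\lambda\Phi(p)e_\lambda\in J$ by Lemma~\ref{lma:rigid}. This contradiction shows that $Bp\subseteq J\rtimes G$.

The quotient map onto $A\rtimes_rG$ is injective on $J\rtimes G$, so the image of $p$ is again an averaging projection. By Lemma~\ref{lma:rigid}, condition (a) holds and $q_np=p_n$. Finally, $pap$ belongs to $\bigoplus_nJ_n\rtimes G$ for every $a\in A$, so $\|E_n(q_na)\|=\|q_npap\|\to0$. This is (b). Together with Proposition~\ref{prop:suff}, this finishes the proof.
\end{proof}

\end{document}
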